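\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\To}{\longrightarrow}
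\newcommand{\varps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A cohomological approach to von Neumann's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Unitary cohomology, Property (T), Free subgroups, Hyperbolic space}
\subjclass[2020]{20J06, 22D55, 20F65, 46L05}

\begin{document}

\begin{abstract}
We prove a Tits alternative for finitely generated groups whose second cohomology
vanishes with coefficients in every unitary representation. Such a group has property (T),
or virtually surjects onto $\ZZ$, or acts non-elementarily on a real hyperbolic space; if it is
a-T-menable, then it is virtually cyclic or contains a non-abelian free subgroup. The
hyperbolic actions are obtained by integrating cocycles to Hilbert--Schmidt deformations of
orthogonal representations.
\end{abstract}

\maketitle

\section{Introduction}

L\"uck \cite{Luck02} conjectured that a group $\Gamma$ is amenable exactly when
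$\Tor_p^{\CC\Gamma}(L\Gamma,-)$ has von Neumann dimension zero for all $p\geq1$. Kyed and
Petersen \cite{KP} proved a groupoid version by producing homology from the free
subrelations of Gaboriau and Lyons \cite{GL}. The conjecture itself was then deduced by
Kropholler and Lorensen \cite{KL} from a construction of Bartholdi \cite{Bar}, which uses no
free group at all. Thus homological algebra up to dimension detects non-amenability equally
well in groups with and without free subgroups. Exact homological algebra is much more
restrictive: by the theorems of Stallings, Swan and Dunwoody \cite{Dun}, a finitely generated
group whose augmentation ideal is projective over $\CC\Gamma$ is virtually free. We are
concerned here with an intermediate condition, namely exact vanishing of cohomology with
unitary coefficients, and we show that it produces honest free subgroups. Following De
Chiffre, Glebsky, Lubotzky and Thom \cite{DGLT}, call $\Gamma$ \emph{$2$-Kazhdan} if
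$H^2(\Gamma,\pi)=0$ for every unitary representation $\pi$. Nothing is assumed in degree one,
in contrast to the higher Kazhdan properties of \cite{BS}, so the class contains the virtually
free groups as well as many groups with property (T). Our main result is the following.

\begin{thm*}[See Theorem \ref{main-thm} \& Corollary \ref{T-cor}]
Let $\Gamma$ be a finitely generated $2$-Kazhdan group without property {\rm(T)}. Then
$\Gamma$ acts non-elementarily on a real hyperbolic space, and hence contains $\FF_2$, or a
subgroup of index at most two surjects onto $\ZZ$. In particular, finitely generated
$2$-Kazhdan torsion groups have property {\rm(T)}.
\end{thm*}

The second case can be analyzed further, and for groups with the Haagerup property the
outcome is a Tits alternative of the usual kind.

\begin{thm*}[See Corollary \ref{haagerup-cor}]
A finitely generated a-T-menable $2$-Kazhdan group is virtually cyclic, or has a subgroup of
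index at most two acting non-elementarily on a real hyperbolic space. In particular, it is
non-amenable only if it contains $\FF_2$.
\end{thm*}

Both statements rest on a criterion which involves just two coefficient modules.

\begin{thm*}[See Corollary \ref{criterion-cor}]
Let $\Gamma$ be finitely generated and let $\pi$ be an orthogonal representation with no
one-dimensional subrepresentation. If the reduced cohomology $\overline H{}^1(\Gamma,\pi)$ is
non-zero and $H^2(\Gamma,\pi)=H^2(\Gamma,\Lambda^2\pi)=0$, then $\Gamma$ acts
non-elementarily on a real hyperbolic space.
\end{thm*}

The closest earlier result known to us is Stallings' theorem \cite{Sta}, by which a group
with $H_2(\Gamma,\mathbb Q)=0$ and $b_1(\Gamma)\geq2$ contains $\FF_2$; the criterion is an
analogue with infinite dimensional coefficients. The principle that $H^2$ obstructs
deformations of representations is classical \cite{NR}, and Hilbert--Schmidt operators were
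used as a unitary coefficient module in \cite{DGLT}. What we add is to deform towards the
non-compact group $O(1,\infty)$, and to do so without a finite presentation. We stress that the
results fall short of a unitary Stallings--Swan theorem: we obtain an action on a hyperbolic
space, and we do not know whether a $2$-Kazhdan group without property (T) must act on a
tree without a fixed point.

Section \ref{sec:relations} describes second cohomology in terms of relations and gives a
ring-theoretical condition implying its vanishing. The deformation theory is set up in Section
\ref{sec:deformations}. It is applied to the trivial action in Section \ref{sec:cocycles} and to
an action by translations in Section \ref{sec:back-again}, where the main results are proved.

\vspace{0.3cm}
\paragraph{\emph{Notation.}}
In what follows $\Gamma$ is a group with a finite generating set $S$, the free group on $S$ is
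denoted $F$, and $R$ is the kernel of $F\to\Gamma$. Cocycles on $\Gamma$ are identified with
their restrictions to $S$. For a representation on a Hilbert space $V$ this makes
$Z^1(\Gamma,V)$ a closed subspace of the Hilbert space $V^S$; the quotient by the closure of
the coboundaries $B^1(\Gamma,V)$ is $\overline H{}^1(\Gamma,V)$. Cohomology without a bar is
unreduced. Hyperbolic spaces are allowed to be infinite dimensional.

\section{Relations and second cohomology}\label{sec:relations}

Let $V$ be a $\Gamma$-module. Each $c\in V^S$ extends uniquely to a cocycle on $F$, also
denoted $c$, and the restriction $\partial c$ of this cocycle to $R$ is a homomorphism
satisfying $\partial c(wrw^{-1})=w.\partial c(r)$ for $w\in F$. Write $\Hom_F(R,V)$ for the
space of all such equivariant homomorphisms. Since $H^2(F,V)=0$, the five term exact sequence
of $R\to F\to\Gamma$ gives an exact sequence
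\begin{equation}\label{five-term}
0\To Z^1(\Gamma,V)\To V^S\overset{\partial}{\To}\Hom_F(R,V)\To H^2(\Gamma,V)\To0 .
\end{equation}
For a finite subset $R_0\subseteq R$ we put $\partial_0c=(c(r))_{r\in R_0}\in V^{R_0}$. The
first lemma will serve as a substitute for a finite presentation.

\begin{lem}\label{finite-lem}
Let $V$ be an orthogonal or unitary representation with $H^2(\Gamma,V)=0$. Then there are a
finite set $R_0\subseteq R$ and $\kappa>0$ such that
\begin{equation}\label{gap}
\dist(c,Z^1(\Gamma,V))\leq\kappa\|\partial_0c\|\qquad\text{for all }c\in V^S .
\end{equation}
In particular, $\partial_0$ has kernel $Z^1(\Gamma,V)$ and closed range.
\end{lem}

\begin{proof}
As $R$ is countable, $V^R$ is a Fr\'echet space in the product topology, and $\Hom_F(R,V)$ is
a closed subspace. By \eqref{five-term}, $\partial$ induces a continuous bijection of
$V^S/Z^1(\Gamma,V)$ onto this subspace. Its inverse is continuous by the open mapping
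theorem, so the quotient norm is dominated by finitely many coordinates.
\end{proof}

\begin{rem}\label{permanence-rem}
Three permanence properties will be used. Firstly, vanishing of $H^2$ passes to direct
summands. Considering complexifications, a $2$-Kazhdan group therefore has vanishing $H^2$
in all orthogonal representations too. Secondly, it passes from $V$ to a Hilbert sum of copies
of $V$. Indeed, the components $o_i$ of an equivariant homomorphism into the sum can be
written $o_i=\partial c_i$ with $\|c_i\|\leq\kappa\|(o_i(r))_{r\in R_0}\|$, and then $(c_i)$ is
square summable. Thirdly, finite index subgroups of $2$-Kazhdan groups are $2$-Kazhdan by
Shapiro's lemma, since coinduction from such a subgroup preserves unitarity.
\end{rem}

The next observation relates the $2$-Kazhdan property to the hypothesis of the
Stallings--Swan theorem. Denote by $I$ the augmentation ideal of $\CC\Gamma$ and by
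$C^*\Gamma$ the full group $C^*$-algebra.

\begin{prop}\label{ring-prop}
If $\Tor_2^{\CC\Gamma}(C^*\Gamma,\CC)=0$ and $C^*\Gamma\otimes_{\CC\Gamma}I$ is a
projective $C^*\Gamma$-module, then $\Gamma$ is $2$-Kazhdan.
\end{prop}

\begin{proof}
Let $K$ be the kernel of the surjection $\CC\Gamma^S\to I$. Since
$\Tor_1^{\CC\Gamma}(C^*\Gamma,I)=\Tor_2^{\CC\Gamma}(C^*\Gamma,\CC)=0$, the sequence
\[
0\To C^*\Gamma\underset{\CC\Gamma}{\otimes}K\To(C^*\Gamma)^S\To
C^*\Gamma\underset{\CC\Gamma}{\otimes}I\To0
\]
is exact, and it splits by projectivity. Hence every $\CC\Gamma$-linear map from $K$ to a
$C^*\Gamma$-module $V$ extends to $\CC\Gamma^S$; that is,
$H^2(\Gamma,V)=\operatorname{Ext}^1_{\CC\Gamma}(I,V)=0$.
\end{proof}

\section{Hilbert--Schmidt deformations}\label{sec:deformations}

Fix an orthogonal representation $\pi$ of $\Gamma$ on a real Hilbert space $\H$. On
$\K=\RR\oplus\H$ we consider the Lorentzian form
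\[
q((x_0,x),(y_0,y))=-x_0y_0+\ip xy,
\]
its group $O(q)$ of bounded automorphisms, and the representation $\sigma_0=1\oplus\pi$.
Let $\HS$ be the Hilbert--Schmidt operators on $\K$ and let $\g\subseteq\HS$ consist of those
which are skew for $q$. They are the operators
\[
(x_0,x)\longmapsto(\ip vx,\,x_0v+Ax),
\]
where $v\in\H$ and $A$ is a skew-symmetric Hilbert--Schmidt operator on $\H$. The operator
with $A=0$ is denoted $\beta(v)$. Conjugation by $\sigma_0$ thus makes $\g$ an orthogonal
representation, isomorphic to $\pi\oplus\Lambda^2\pi$.

For $X\in\g^S$ define a homomorphism $\sigma_X\colon F\to O(q)$ by
$\sigma_X(s)=e^{X_s}\sigma_0(s)$. Since $\HS$ is a Banach algebra and an ideal, the map
$X\mapsto\sigma_X(w)-\sigma_0(w)$ is real analytic from $\g^S$ to $\HS$ for each $w\in F$. Put
\[
M=\{X\in\g^S\mid\sigma_X(r)=1\text{ for all }r\in R\},
\]
so that $\sigma_X$ is a representation of $\Gamma$ when $X\in M$. We write $\Ad\sigma_X$ for
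$\g$ equipped with the corresponding action by conjugation.

\begin{prop}\label{smooth-prop}
Assume that $H^2(\Gamma,\pi)=H^2(\Gamma,\Lambda^2\pi)=0$. Then $0$ has a neighborhood $U$
in $\g^S$ with the following property. For all $X\in M\cap U$ and
$c\in Z^1(\Gamma,\Ad\sigma_X)$ there are representations $\sigma^\tau\colon\Gamma\to O(q)$,
defined for small real $\tau$, such that for each $g\in\Gamma$ one has, in operator norm,
\begin{equation}\label{curve}
\sigma^\tau(g)=\bigl(1+\tau c(g)+O(\tau^2)\bigr)\sigma_X(g).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{finite-lem} to $V=\Ad\sigma_0$, and abbreviate $Z^1=Z^1(\Gamma,\Ad\sigma_0)$.
The range $W$ of $\partial_0$ is a closed subspace of $\HS^{R_0}$. Denoting by $p$ the
orthogonal projection onto $W$, we define a real analytic map
\[
\Psi\colon\g^S\To W,\qquad\Psi(X)=p\bigl((\sigma_X(r)-1)_{r\in R_0}\bigr).
\]
Its derivative at $0$ is $\partial_0$, which is onto and has kernel $Z^1$. By the analytic
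implicit function theorem, there is a neighborhood $U$ of $0$ on which $\Psi$ is a submersion
and in which $\Psi^{-1}(0)$ is the graph of an analytic map $Y\colon B\to(Z^1)^\perp$. Here $B$
is an open ball around $0$ in $Z^1$ and $Y(0)=0$. Clearly $M\subseteq\Psi^{-1}(0)$, and we
claim that $M\cap U=\Psi^{-1}(0)\cap U$.

To see this, let $x\in B$ and put $\rho_\tau=\sigma_{\tau x+Y(\tau x)}$ for $|\tau|\leq1$. For
$r\in R$ the function $\tau\mapsto\rho_\tau(r)-1$ is analytic and vanishes at $0$. Suppose that
these functions are not all identically zero, and let $k\geq1$ be the least of their orders of
vanishing at $0$. Then
\[
\rho_\tau(r)=1+\tau^ko(r)+O(\tau^{k+1})\qquad(r\in R)
\]
for a non-zero map $o\colon R\to\HS$. We now compare coefficients of $\tau^k$. The relation
$\rho_\tau(r)\in O(q)$ gives $o(r)\in\g$, and the fact that $\rho_\tau$ is a homomorphism on $F$
gives
\[
o(rr')=o(r)+o(r')\quad\text{and}\quad o(wrw^{-1})=\sigma_0(w)o(r)\sigma_0(w)^{-1}.
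\]
So $o\in\Hom_F(R,\Ad\sigma_0)$, and by \eqref{five-term} we can write $o=\partial c'$ with
$c'\in\g^S$. The coefficient of $\tau^k$ in the identity $\Psi(\tau x+Y(\tau x))=0$ is
$p(\partial_0c')=\partial_0c'$, which is therefore zero. Hence $c'\in Z^1$ and $o=0$. This
contradiction proves the claim.

Now let $X\in M\cap U$ and $c\in Z^1(\Gamma,\Ad\sigma_X)$. Shrinking $U$, we may assume that
for each $s\in S$ the linear map
\[
\g\ni Z\longmapsto\Bigl(\tfrac{d}{d\tau}\big|_{\tau=0}e^{X_s+\tau Z}\Bigr)e^{-X_s}
=\int_0^1e^{uX_s}Ze^{-uX_s}\,du\in\g
\]
is invertible; let $\dot X_s$ be the preimage of $c(s)$. By the product rule, the derivative of
$X\mapsto\sigma_X(w)$ in the direction $\dot X$ is $c(w)\sigma_X(w)$ for all $w\in F$. It
vanishes for $w\in R$, so $\dot X$ is tangent to the analytic submanifold
$\Psi^{-1}(0)\cap U=M\cap U$. Any analytic curve in this manifold through $X$ with velocity
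$\dot X$ gives the required representations.
\end{proof}

\section{From cocycles to hyperbolic actions}\label{sec:cocycles}

The lines $\RR(1,u)\subseteq\K$ with $\|u\|<1$ form the projective model of a real hyperbolic
space $\HH$, on which $O(q)$ acts by isometries. It is a complete CAT$(-1)$ space, and its
boundary consists of the lines with $\|u\|=1$. We write $\overline\HH$ for the union of the two.

\begin{defi}
An action of $\Gamma$ on $\HH$ is \emph{elementary} if a subgroup of index at most two fixes a
point of $\overline\HH$.
\end{defi}

Recall Gromov's classification of isometric actions on a geodesic hyperbolic space (see
\cite[Section 3]{CCMT}): the orbits are bounded, or a boundary point is fixed, or a pair of
boundary points is preserved, or else the group contains two loxodromic elements which
generate a free group of rank two. A bounded orbit in $\HH$ has a circumcenter, which is then a
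fixed point. Consequently, \emph{a group with a non-elementary action on $\HH$ contains $\FF_2$}.

\begin{thm}\label{integration-thm}
Let $\pi$ be an orthogonal representation on $\H$ with
$H^2(\Gamma,\pi)=H^2(\Gamma,\Lambda^2\pi)=0$, and let $b\in Z^1(\Gamma,\pi)$. Then at least one
of the following holds.
\begin{itemize}
\item[(i)] $\Gamma$ has a non-elementary action on $\HH$.
\item[(ii)] There are a subgroup $\Gamma_0$ of index at most two and a $\Gamma_0$-invariant
vector $u\in\H$ such that the cocycle $g\mapsto b(g)-\ip{b(g)}uu$ on $\Gamma_0$ lies in the
closure of $B^1(\Gamma_0,\pi)$.
\end{itemize}
\end{thm}

\begin{proof}
The map $g\mapsto\beta(b(g))$ is a cocycle for $\Ad\sigma_0$, so Proposition
\ref{smooth-prop}, applied with $X=0$, integrates it to representations $\sigma^\tau$. For
each $g\in\Gamma$ we have, uniformly in $\|u\|\leq1$,
\begin{equation}\label{expansion}
\sigma^\tau(g)(1,u)=\bigl(1+\tau\ip{b(g)}{\pi(g)u},\ \pi(g)u+\tau b(g)\bigr)+O(\tau^2).
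\end{equation}
Assume that (i) fails. Since $\Gamma$ has only finitely many subgroups of index at most two,
there are one such subgroup $\Gamma_0$, non-zero numbers $\tau_n\to0$ and vectors $u_n$ with
$\|u_n\|\leq1$ such that $\sigma^{\tau_n}(\Gamma_0)$ preserves the line $\RR(1,u_n)$. For
$g\in\Gamma_0$, equation \eqref{expansion} then yields
\begin{equation}\label{almost-coboundary}
\frac{u_n-\pi(g)u_n}{\tau_n}=b(g)-\ip{b(g)}{\pi(g)u_n}u_n+O(\tau_n).
\end{equation}
Passing to a subsequence, $u_n$ converges weakly to a vector $u$. The right hand side of
\eqref{almost-coboundary} is bounded, so $\|u_n-\pi(g)u_n\|\to0$ and $u$ is
$\Gamma_0$-invariant. It follows that the right hand side converges weakly to
$b(g)-\ip{b(g)}uu$. The left hand side is a coboundary as a function of $g$. As $\Gamma_0$ is
finitely generated, $B^1(\Gamma_0,\pi)$ is a subspace of a Hilbert space, and its weak closure
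equals its norm closure. This proves (ii).
\end{proof}

\begin{cor}\label{criterion-cor}
Let $\pi$ be an orthogonal representation with $\overline H{}^1(\Gamma,\pi)\neq0$ and
$H^2(\Gamma,\pi)=H^2(\Gamma,\Lambda^2\pi)=0$. If $\Gamma$ has no non-elementary action on
$\HH$, then $\pi$ has a one-dimensional subrepresentation and a subgroup of $\Gamma$ of index
at most two surjects onto $\ZZ$.
\end{cor}

\begin{proof}
Choose $b$ outside the closure of $B^1(\Gamma,\pi)$; that is, the affine action defined by $b$
has no almost fixed points. Let $\Gamma_0$ and $u$ be as in Theorem \ref{integration-thm} (ii),
and choose $\gamma$ with $\Gamma=\Gamma_0\cup\gamma\Gamma_0$. If points $x_n$ were almost
fixed by $\Gamma_0$, then the midpoints of $x_n$ and $\gamma.x_n$ would be almost fixed by
$\Gamma$. So the restriction of $b$ to $\Gamma_0$ is not a limit of coboundaries, and the
homomorphism $g\mapsto\ip{b(g)}u$ from $\Gamma_0$ to $\RR$ must be non-zero. Thus $\Gamma_0$
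surjects onto $\ZZ$. Furthermore $u\neq0$, and one of the vectors $u\pm\pi(\gamma)u$ is
non-zero and spans an invariant line.
\end{proof}

For the regular representation the hypotheses take a simple form.

\begin{cor}\label{regular-cor}
If $\beta_1^{(2)}(\Gamma)>0$ and $H^2(\Gamma,\ell^2\Gamma)=0$, then $\Gamma$ acts
non-elementarily on a real hyperbolic space.
\end{cor}

\begin{proof}
Let $\lambda$ be the real regular representation. Positivity of $\beta_1^{(2)}(\Gamma)$ means
that $\overline H{}^1(\Gamma,\lambda)\neq0$. It forces $\Gamma$ to be infinite, so $\lambda$ has
no invariant line. Moreover, $\Lambda^2\lambda$ is a summand of $\lambda\otimes\lambda$, which
is a multiple of $\lambda$. Remark \ref{permanence-rem} shows that Corollary
\ref{criterion-cor} applies.
\end{proof}

\begin{rem}
Some assumption in degree two is necessary here, since Osin \cite{Osin} has constructed
finitely generated torsion groups with positive first $L^2$-Betti number. Note also that
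Theorem \ref{integration-thm}, applied to the trivial representation on $\RR^2$, recovers the
consequence of Stallings' theorem quoted in the introduction.
\end{rem}

\section{From almost invariant vectors to hyperbolic actions}\label{sec:back-again}

It remains to treat groups which surject onto $\ZZ$. Until further notice, $\Gamma$ is
$2$-Kazhdan and $\phi\colon\Gamma\to\ZZ$ is a surjection with kernel $N$. We take $S$ to consist
of an element $t$ with $\phi(t)=1$ together with finitely many elements of $N$. We also fix an
orthogonal representation $\pi$ on $\H$, and for $z\in\CC^\times$ we let $\pi_z$ be the
representation $g\mapsto z^{\phi(g)}\pi(g)$ on the complexification $\H_\CC$. For real $z$ the
same symbol is used for its restriction to $\H$.

\subsection{Deforming a translation}
The following lemma is an analogue of the fact that an HNN extension which is ascending in
neither direction contains $\FF_2$.

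\begin{lem}\label{two-sided-lem}
Suppose that for arbitrarily small $\varps>0$ there are non-zero cocycles
$b_+\in Z^1(\Gamma,\pi_{e^{\varps}})$ and $b_-\in Z^1(\Gamma,\pi_{e^{-\varps}})$ with
$b_+(t)=b_-(t)=0$. Then $\Gamma$ acts non-elementarily on a real hyperbolic space.
\end{lem}

\begin{proof}
Taking real or imaginary parts, we may assume that $b_\pm$ take values in $\H$. We apply
Section \ref{sec:deformations} to the representation $1\oplus\pi$, so that
$\K=\RR e_0\oplus\RR e_1\oplus\H$ with $q(e_0,e_0)=-1$. The vectors $n_\pm=e_0\pm e_1$ are
null and $q(n_+,n_-)=-2$. Put $X_s=\varps\phi(s)\beta(e_1)$. Then $\sigma=\sigma_X$ is given by
\[
\sigma(g)n_\pm=e^{\pm\varps\phi(g)}n_\pm\quad\text{and}\quad\sigma(g)|_\H=\pi(g),
\]
so $X\in M$. We choose $\varps$ so small that $X$ lies in the neighborhood $U$ of Proposition
\ref{smooth-prop}.

For $w\in\H$ define $E_\pm(w)\in\g$ by $E_\pm(w)x=q(n_\pm,x)w-q(w,x)n_\pm$. Since
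\[
\sigma(g)E_\pm(w)\sigma(g)^{-1}=E_\pm\bigl(e^{\pm\varps\phi(g)}\pi(g)w\bigr),
\]
the map $c(g)=E_+(b_+(g))+E_-(b_-(g))$ is a cocycle for $\Ad\sigma$. It satisfies
\begin{equation}\label{c-values}
c(t)=0\quad\text{and}\quad c(g)n_\pm=-2b_\mp(g).
\end{equation}
Let $\sigma^\tau$ be as in \eqref{curve}. We claim that it is non-elementary for all small
$\tau\neq0$.

The operator $\sigma(t)$ has simple eigenvalues $e^{\pm\varps}$, and the rest of its spectrum
lies on the unit circle. By \eqref{c-values} we have $\sigma^\tau(t)=\sigma(t)+O(\tau^2)$.
Using Riesz projections, $\sigma^\tau(t)$ therefore has real eigenvalues near $e^{\pm\varps}$
with eigenvectors $n_\pm(\tau)=n_\pm+O(\tau^2)$. These vectors are null, because the
eigenvalues are not $\pm1$. On their $q$-orthogonal complement $q$ is positive definite and
$\sigma^\tau(t)$ is an isometry. Hence the two lines $\RR n_\pm(\tau)$ are the only points of
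$\overline\HH$ fixed by $\sigma^\tau(t^2)$.

Suppose that $\sigma^\tau$ is elementary. A subgroup of index at most two is normal and
contains $t^2$, so its fixed point set is a $\Gamma$-invariant subset of
$\{\RR n_+(\tau),\RR n_-(\tau)\}$, and for some such subgroup it is non-empty. For small $\tau$
no element of $S$ can interchange the two lines, since $\sigma(S)$ fixes both of
$\RR n_\pm$. Thus one of them, say $\RR n_+(\tau)$, is fixed by $\Gamma$. For $s\in S$,
equations \eqref{curve} and \eqref{c-values} give
\[
\sigma^\tau(s)n_+(\tau)=e^{\varps\phi(s)}\bigl(n_+-2\tau b_-(s)\bigr)+O(\tau^2).
\]
On the other hand this vector is a bounded multiple of $n_+(\tau)$, so its component in $\H$
is $O(\tau^2)$. For small $\tau\neq0$ this is impossible, as $b_-(s)\neq0$ for some $s\in S$.
The line $\RR n_-(\tau)$ is excluded in the same way, using $b_+$.
\end{proof}

\subsection{A holomorphic family of cocycles}
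Next we construct candidates for $b_\pm$. The argument is in the spirit of the Combes--Thomas
estimate \cite{CT}: a spectral gap on the unit circle $\TT$ gives holomorphy on an annulus.

\begin{lem}\label{holomorphic-lem}
Assume that $\pi$ has almost invariant vectors. There is $\theta>0$ such that, with
$\mathcal A=\{z\mid e^{-\theta}\leq|z|\leq e^\theta\}$, the following holds. For every $\eta>0$
there are a unit vector $\xi\in\H$ and cocycles $c_z\in Z^1(\Gamma,\pi_z)$, depending
holomorphically on $z$ in a neighborhood of $\mathcal A$, such that $\|c_z(t)-\xi\|\leq\eta$ for
all $z\in\mathcal A$.
\end{lem}

\begin{proof}
Let $D\subseteq\TT$ be countable and dense. Lemma \ref{finite-lem}, applied to the unitary
representation $\bigoplus_{z\in D}\pi_z$, gives $R_0$ and $\kappa$ for which \eqref{gap} holds in
each $\pi_z$ with $z\in D$. Write $\partial_0(z)$ for the operator $\partial_0$ associated with
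$\pi_z$. It is a Laurent polynomial in $z$ with bounded operator coefficients, and so is
\[
L(z)=\partial_0(1/\bar z)^*\,\partial_0(z).
\]
For $z\in D$ the operator $L(z)$ is positive, with kernel $Z^1(\Gamma,\pi_z)$ and with spectrum in
$\{0\}\cup[\kappa^{-2},\infty)$. By continuity the spectral inclusion holds for all $z\in\TT$. By
compactness there is $\theta>0$ such that the circle $|\zeta|=\kappa^{-2}/2$ misses the spectrum
of $L(z)$ for all $z$ in a slightly larger open annulus than $\mathcal A$. The Riesz projection
$P(z)$ corresponding to this circle is holomorphic there.

For $z\in D$ the range of $P(z)$ is $Z^1(\Gamma,\pi_z)$. Given $\omega\in\H_\CC^S$ and $r\in R$,
the value at $r$ of the $\pi_z$-cocycle on $F$ extending $P(z)\omega$ is holomorphic in $z$ and
vanishes on $D$. It therefore vanishes identically, so $P(z)$ maps into $Z^1(\Gamma,\pi_z)$ on the
whole annulus. Let $h(\zeta)$ be $0$ inside the circle and $1/\zeta$ outside it. Then
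$1-P(z)=h(L(z))L(z)$, and hence there is a constant $C$ with
\begin{equation}\label{projection-estimate}
\|\omega-P(z)\omega\|\leq C\|\partial_0(z)\omega\|\qquad(z\in\mathcal A,\ \omega\in\H_\CC^S).
\end{equation}

For a unit vector $\xi\in\H$, define $\omega(t)=\xi$ and $\omega(s)=0$ for $s\in S\cap N$. For
$r\in R_0$, the value $\omega(r)$ computed in $\pi_z$ is a finite sum of terms
$\pm z^{\phi(w)}\pi(w)\xi$, where $w$ runs through certain initial subwords of $r$. If each
$\pi(w)\xi$ is replaced by $\xi$, the sum becomes $\xi$ times the value at $r$ of a scalar
cocycle for the character $z^\phi$. This scalar cocycle is pulled back from $\ZZ$, so it vanishes
on $R$. Thus $\sup_{z\in\mathcal A}\|\partial_0(z)\omega\|$ is as small as we like if $\xi$ is
sufficiently invariant, and by \eqref{projection-estimate} we may take $c_z=P(z)\omega$.
\end{proof}

\begin{thm}\label{indicable-thm}
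Assume that $\Gamma$ has no non-elementary action on a real hyperbolic space and that $\pi$
has almost invariant vectors. Then there are a non-zero $v\in\H$ and a choice of sign such that
\begin{equation}\label{mautner}
\lim_{k\to\pm\infty}\|\pi(t^{-k}nt^k)v-v\|=0\qquad\text{for all }n\in N.
\end{equation}
\end{thm}

\begin{proof}
Take $\theta$ from Lemma \ref{holomorphic-lem}, choose $\eta$ with
$\eta\sum_{j\in\ZZ}e^{-\theta|j|}<1$, and let $\xi$ and $c_z$ be as in the lemma. Expand
$c_z(t)=\sum_{j\in\ZZ}a_jz^j$. Cauchy's estimates give $\|a_0-\xi\|\leq\eta$ and
$\|a_j\|\leq\eta e^{-\theta|j|}$ for $j\neq0$. Hence the vector
\[
v=\sum_{j\in\ZZ}\pi(t)^{-j}a_j
\]
satisfies $\|v-\xi\|<1$. In particular its real part is non-zero, and it is enough to prove
\eqref{mautner} for $v\in\H_\CC$.

On the open annuli $\mathcal A_-=\{e^{-\theta}<|z|<1\}$ and $\mathcal A_+=\{1<|z|<e^\theta\}$
we put
\[
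f(z)=(z\pi(t)-1)^{-1}c_z(t)\quad\text{and}\quad c'_z(g)=c_z(g)-(\pi_z(g)-1)f(z).
\]
Then $c'_z\in Z^1(\Gamma,\pi_z)$ depends holomorphically on $z$, and $c'_z(t)=0$. If it were
identically zero on neither annulus, it would have only countably many zeros. We could then take
$b_\pm=c'_{e^{\pm\varps}}$ in Lemma \ref{two-sided-lem}, contrary to our assumption. So $c'_z$
vanishes identically on one of the annuli, and there
\begin{equation}\label{continuation}
c_z(n)=(\pi(n)-1)f(z)\qquad\text{for all }n\in N.
\end{equation}
The left hand side is holomorphic near all of $\mathcal A$, so its $k$-th Laurent coefficient
tends to zero as $|k|\to\infty$. Expanding $(z\pi(t)-1)^{-1}$ in a geometric series, the $k$-th
Laurent coefficient of $f$ is seen to be
\[
-\pi(t)^k\sum_{j\leq k}\pi(t)^{-j}a_j\ \text{ on }\mathcal A_-
\qquad\text{and}\qquad
\pi(t)^k\sum_{j>k}\pi(t)^{-j}a_j\ \text{ on }\mathcal A_+ .
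\]
The first sum tends to $v$ as $k\to+\infty$, and the second tends to $v$ as $k\to-\infty$.
Therefore \eqref{continuation} gives $\|(\pi(n)-1)\pi(t)^kv\|\to0$ in the corresponding
direction, which is \eqref{mautner}.
\end{proof}

\subsection{The alternative}
We now drop the standing assumptions of this section. The last ingredient is the theorem of
Shalom \cite[Theorem 6.1]{Sha} (see also Mok \cite{Mok} and Korevaar--Schoen \cite{KS}): a
finitely generated group without property (T) has a unitary representation with non-zero
reduced first cohomology.

\begin{thm}\label{main-thm}
Let $\Gamma$ be a finitely generated $2$-Kazhdan group. Then at least one of the following
holds.
\begin{itemize}
\item[(i)] $\Gamma$ has property {\rm(T)}.
\item[(ii)] $\Gamma$ acts non-elementarily on a real hyperbolic space.
\item[(iii)] A subgroup $\Gamma_0$ of index at most two is a semidirect product
$N\rtimes\langle t\rangle$ with $t$ of infinite order.
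\end{itemize}
In case {\rm(iii)}, either $\Gamma_0$ acts non-elementarily on a real hyperbolic space, or every
orthogonal representation of $\Gamma_0$ with almost invariant vectors contains a non-zero
vector satisfying \eqref{mautner}.
\end{thm}

\begin{proof}
If (i) fails, Shalom's theorem provides a unitary representation $\pi$ with
$\overline H{}^1(\Gamma,\pi)\neq0$, which we regard as an orthogonal one. By Remark
\ref{permanence-rem} the hypotheses of Corollary \ref{criterion-cor} are satisfied, so (ii) or
(iii) holds. The group $\Gamma_0$ is again finitely generated and $2$-Kazhdan, and the last
statement is Theorem \ref{indicable-thm}.
\end{proof}

\begin{cor}\label{T-cor}
Let $\Gamma$ be a finitely generated $2$-Kazhdan group which does not contain $\FF_2$ and whose
subgroups of index at most two have finite abelianization. Then $\Gamma$ has property
{\rm(T)}. This applies in particular to torsion groups, and to simple groups without
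non-abelian free subgroups. \qed
\end{cor}

Recall that a representation is \emph{mixing} if its matrix coefficients vanish at infinity,
and that a group is \emph{a-T-menable} if it has a mixing unitary representation with almost
invariant vectors \cite{CCJJV}.

\begin{cor}\label{haagerup-cor}
Let $\Gamma$ be a finitely generated a-T-menable $2$-Kazhdan group. Then $\Gamma$ is virtually
cyclic, or a subgroup of index at most two acts non-elementarily on a real hyperbolic space.
\end{cor}

\begin{proof}
Assume that no such action exists. An a-T-menable group with property (T) is finite, so we may
suppose that we are in case (iii) of Theorem \ref{main-thm}. Let $\pi$ be a mixing
representation of $\Gamma_0$ with almost invariant vectors, regarded as an orthogonal
representation, and let $v\neq0$ satisfy \eqref{mautner}. Fix $n\in N$. Since
$\ip{\pi(t^{-k}nt^k)v}v$ tends to $\|v\|^2$ in one direction, mixing implies that the elements
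$t^{-k}nt^k$ stay in a finite set in that direction. Hence $n$ commutes with $t^m$ for some
$m\geq1$. Letting $k$ run through multiples of $m$ in \eqref{mautner}, we obtain $\pi(n)v=v$.
Thus $N$ fixes $v$, and by mixing $N$ is finite.
\end{proof}

By Proposition \ref{ring-prop}, the last three statements apply to every finitely generated
group for which $\Tor_2^{\CC\Gamma}(C^*\Gamma,\CC)$ vanishes and the augmentation ideal becomes
projective over $C^*\Gamma$. We close by showing that neither the conclusions nor the
hypotheses can be simplified in the obvious ways.

\begin{rem}
All three cases of Theorem \ref{main-thm} are needed. By Garland's method there are infinite
$2$-Kazhdan groups $\Lambda$ with property (T); see \cite{DGLT}. Non-abelian free groups
illustrate case (ii). The group $\Lambda\times\ZZ$ is $2$-Kazhdan, because
$H^2(\Lambda\times\ZZ,\pi)$ is an extension of a subspace of $H^2(\Lambda,\pi)=0$ by a quotient
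of $H^1(\Lambda,\pi)=0$. It does not have property (T). In any action on a real hyperbolic
space the Kazhdan group $\Lambda$ has a fixed point, and on its fixed subspace the action factors
through $\ZZ$, so the action is elementary. Hence only (iii) holds for $\Lambda\times\ZZ$.
\end{rem}

\begin{rem}
It does not suffice that the \emph{reduced} second cohomology vanishes. The lamplighter group
$\ZZ/2\ZZ\wr\ZZ$ is an extension of $\ZZ$ by a locally finite group, so its second homology
vanishes with coefficients in every complex representation. By the Hahn--Banach theorem, the
$2$-coboundaries are then dense in the $2$-cocycles for every unitary representation, in the
topology of pointwise convergence. This group is nevertheless amenable and not virtually cyclic.
\end{rem}

\end{document}
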